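\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\begin{document}
\title[Poisson brackets and integrability of pentagram maps]{From Poisson brackets to integrability for generalized pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

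\begin{abstract}
We consider arbitrary projectively natural local maps on polygons, subject to nonresonance conditions on their linearizations. Suppose such a map preserves a local Poisson bracket for which the monodromy is not a Casimir. We prove that it then has a Lax pair with a formal spectral parameter, and that it is Liouville integrable on twisted $n$-gons for all $n$ prime to a fixed integer. The assumption on the monodromy is not needed for log canonical brackets, so cluster coordinates on the space of polygons force integrability. The spectral parameter is built from the bracket by an explicit differential equation, which applies to any Hamiltonian lattice map with a parameter free Lax pair.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{secintro}
The pentagram map of R. Schwartz \cite{S1} replaces a plane polygon by the polygon that its shortest diagonals cut out. Much of the interest in this map comes from three of its features.
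\begin{itemize}
\item V. Ovsienko, Schwartz, and S. Tabachnikov \cite{OST} found an invariant Poisson bracket and proved Liouville integrability on twisted polygons.
\item F. Soloviev \cite{So} gave a Lax pair with a spectral parameter.
\item M. Glick \cite{G} wrote the map as a sequence of cluster mutations.
\end{itemize}

Constructions sharing some of these features have been found by B. Khesin and Soloviev \cite{KS1,KS2}, G. Mari Beffa \cite{MB}, M. Gekhtman, M. Shapiro, Tabachnikov, and A. Vainshtein \cite{GSTV}, and A. Izosimov and Khesin \cite{I,IK}. Glick and P. Pylyavskyy \cite{GP} singled out the cluster structure as the hardest feature to generalize, and obtained it for a large family of maps by means of $Y$-meshes. They expected these maps to be integrable because the quivers lie on tori, where the theory of A. Goncharov and R. Kenyon \cite{GK} is available. In all of this work the spectral parameter comes from something special to the example: a scaling symmetry, a graph on a torus, or a refactorization of difference operators. Many similar looking constructions behave chaotically \cite{KS3,W}. Khesin and Soloviev \cite{KS3} conjectured that their universal pentagram maps are all Hamiltonian, whether or not they are integrable.

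We show that the three features are not independent. Under conditions that can be checked by linear algebra, a local Poisson bracket, and in particular a cluster bracket, produces both the spectral parameter and a complete set of integrals. Nothing is assumed about the shape of the quiver or the form of the geometric construction.

\smallskip
\centerline{------------}
\smallskip

Fix $D \geq 2$ and let $N=D+1$. A \emph{polygon} is a sequence $(P_i)_{i \in \ZZ}$ in $\mathbb{CP}^D$ in which any $D+2$ consecutive points are in general position. Let $u_i \in \CC^D$ be the affine coordinates of $P_{i+D+2}$ in the projective frame $P_i,\ldots,P_{i+D+1}$. The $u_i$ are free coordinates on generic polygons modulo projective equivalence. A rational function of finitely many $u_i$ is called a \emph{local invariant}. The sequence $u$ is $n$-periodic exactly when $P$ is a \emph{twisted $n$-gon}, meaning that $P_{i+n}=M(P_i)$ for a projective transformation $M$, the \emph{monodromy}.

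\begin{defin}
A \emph{rule} is a map of the form $F(P)_i = \phi(P_{i-\rho},\ldots,P_{i+\rho})$, where $\phi$ is rational and commutes with projective transformations. A \emph{local Poisson bracket} is a Poisson bracket on the local invariants which commutes with the shift of indices and satisfies $\{u_i^a,u_j^b\}=0$ for $|i-j|$ large.
\end{defin}

A local bracket induces a bracket on twisted $n$-gons for every $n$. The general polygon with constant $u$ is a \emph{spiral} $P_i = (\mu_1^i : \cdots : \mu_N^i)$. We always assume that rules and brackets are regular at a general spiral, and that the image of this spiral is a polygon. By equivariance the image has the form
\begin{displaymath}
F(P)_i = (\nu_1\mu_1^i : \cdots : \nu_N\mu_N^i),
\end{displaymath}
so spirals are fixed points in the coordinates $u$. The linearization of $F$ at a spiral sends a wave $\delta u_i = z^iv$ to $z^i\Phi(z)v$, where $\Phi$ is a matrix of Laurent polynomials. Let
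\begin{displaymath}
\Delta(z,w) = \det(w-\Phi(z)), \qquad \Sigma = \{\Delta=0\} \subseteq (\CC^*)^2.
\end{displaymath}
We call $\Sigma$ the \emph{dispersion curve}. We will see that it contains the points $p_{ab} = (\mu_b/\mu_a,\nu_b/\nu_a)$ for $a \neq b$.

\begin{defin} \label{defnonres}
A rule is \emph{nonresonant} if at a general spiral
\begin{itemize}
\item $\Delta$ is irreducible,
\item $\nu_b/\nu_a$ is a simple eigenvalue of $\Phi(\mu_b/\mu_a)$ for $a \neq b$, and
\item $(p_{ab}p_{ac})^{\pm 1} \notin \Sigma$ for distinct $a,b,c$.
\end{itemize}
\end{defin}

These conditions involve only the linearization of $F$. Example \ref{exdent} verifies them for the inverse pentagram map and for an analogue of it in every dimension.

\begin{thm} \label{thmmain}
Let $F$ be a nonresonant rule preserving a local Poisson bracket. Suppose that, for at least one $n$, some conjugation invariant function of the monodromy is not a Casimir on twisted $n$-gons.
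\begin{enumerate}
\item The rule has a Lax pair $L(\eps),A(\eps)$ with values in $\PGL_N$, given by formal power series in $\eps$ whose coefficients are local invariants. Its monodromy is that of the polygon at $\eps=0$. The conjugacy class of its monodromy depends on $\eps$, so no gauge transformation removes the parameter.
\item There is an integer $n_0 \geq 1$ such that $F$ is Liouville integrable on twisted $n$-gons whenever $\gcd(n,n_0)=1$. More precisely, the bracket has rank $D(n-1)$ on this space of dimension $Dn$, and there are $D(n+1)/2$ independent rational integrals in involution.
\end{enumerate}
\end{thm}

Say that $x_i=(x_i^1,\ldots,x_i^D)$ are \emph{local coordinates} if they come from the $u_i$ by a shift invariant local rational substitution with a local rational inverse. We ask that both substitutions be regular, and that the $x_i^a$ be nonzero, at a general spiral. Say that $F$ has \emph{cluster type} if it preserves a nonzero local bracket of the form
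\begin{displaymath}
\{x_i^a,x_j^b\} = B^{ab}_{j-i}\,x_i^ax_j^b, \qquad B^{ab}_{j-i} \in \CC,
\end{displaymath}
in some local coordinates. By \cite{GSV}, this holds whenever $F$ acts on local coordinates as a periodic sequence of $Y$-mutations of a shift invariant, locally finite quiver with at least one arrow. It also holds for the pentagram map in its corner invariants \cite{OST}.

\begin{thm} \label{thmcluster}
Both conclusions of Theorem \ref{thmmain} hold for every nonresonant rule of cluster type.
\end{thm}

The proof also gives a finite test for the existence of such brackets. Let $s_{ab}$ be the value of the group velocity $d\log w/d\log z$ at the point $p_{ab} \in \Sigma$.

\begin{thm} \label{thmmenelaus}
Under the hypotheses of Theorem \ref{thmmain} or Theorem \ref{thmcluster}, we have $s_{ab}=s_{ba}$, and for distinct $a,b,c,d$
\begin{displaymath}
(s_{ad}-s_{ac})(s_{ab}-s_{bc})(s_{bd}-s_{cd}) = -(s_{ac}-s_{ab})(s_{bc}-s_{bd})(s_{cd}-s_{ad}).
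\end{displaymath}
\end{thm}

This is the Menelaus relation that defines one dimensional $Y$-meshes in \cite{GP}.

\begin{rmk}
Inserting a parameter into a given Lax pair is known as the spectral parameter problem. M. Marvan \cite{Ma} identified first order deformations with cocycles and showed that they can be obstructed at higher order. Our main observation is that a Poisson bracket assigns a cocycle to \emph{every} Lax pair. It thus defines a vector field on the space of Lax pairs, and integrating a vector field meets no obstruction. The resulting equation resembles the renormalization of line defects, which in integrable field theories shifts a spectral parameter that is already present \cite{CWY,GLW}. Our use of resonances between waves follows V. Zakharov and E. Schulman \cite{ZS1,ZS2}.
\end{rmk}

\begin{rmk}
We do not prove convergence in $\eps$, and the integrals do not require it. We do require the bracket to be local on all local invariants. The cross ratios used in \cite{G,GP} in general generate a smaller field, so our results apply to them only once the bracket has been extended. We do not claim that an extension always exists.
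\end{rmk}

Here is a plan of the paper. Section \ref{secdefs} states a version of the main result for general lattice maps, and Section \ref{secex} places polygons in that setting. Section \ref{secflow} constructs the deformation. Section \ref{secwaves} introduces the formal solutions on which all later computations are made. In Section \ref{secmove} we show that the deformation is nontrivial unless the monodromy is a Casimir. Section \ref{secinv} proves that the resulting integrals commute. Section \ref{seccount} counts them and completes the proofs.

\section{Lattice maps} \label{secdefs}
A \emph{state} is a sequence $u=(u_i)_{i \in \ZZ}$ in $\CC^r$. Let $(\sigma u)_i=u_{i+1}$ and let $o$ be the zero state. Let $\cA$ be the ring of rational functions of finitely many $u_i$ which are regular at $o$. A \emph{lattice map} is given by $(Fu)_i=F_i(u)=F_0(\sigma^iu)$, where $F_0 \in \cA^r$ and $F_0(o)=0$. Throughout, $F$ preserves a local Poisson bracket on $\cA$. On $n$-periodic states $F$ then preserves the bracket $\sum_{m \in \ZZ}\{f,f' \circ \sigma^{mn}\}$.

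Let $G=\PGL_N$ with $N \geq 2$, let $\fg$ be its Lie algebra, and let $\ft \subseteq \fg$ be the diagonal subalgebra. For a root $\alpha=e_a-e_b$ let $E_\alpha=E_{ab}$ be the matrix unit, and put $\alpha^\vee=[E_\alpha,E_{-\alpha}]$. Elements of the root lattice are viewed both as functionals on $\ft$ and as characters of the diagonal torus.

\begin{defin}
A \emph{Lax pair} for $F$ is a pair $L,A \in G(\cA)$ such that
\begin{equation} \label{eqlax}
L(u)A(\sigma u) = A(u)L(Fu).
\end{equation}
Its \emph{monodromy} on an $n$-periodic state is $M_n(u)=L(u)L(\sigma u)\cdots L(\sigma^{n-1}u)$.
\end{defin}

By \eqref{eqlax}, $F$ preserves the conjugacy class of $M_n$. We also allow Lax pairs in $G(\cA[[\eps]])$, in which case all formulas are read modulo each power of $\eps$.

Let $L_0=L(o)$ and $A_0=A(o)$. These commute. Define Laurent polynomials
\begin{align*}
\Phi(z) &= \sum_j \frac{\partial F_0}{\partial u_j}(o)z^j, & \Pi(z) &= \sum_j \{u_0,u_j\}(o)z^j, \\
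X(z) &= \sum_j \frac{\partial L}{\partial u_j}(o)L_0^{-1}z^j, & Y(z) &= \sum_j \frac{\partial A}{\partial u_j}(o)A_0^{-1}z^j.
\end{align*}
The first two are $r \times r$ matrices and the last two are linear maps $\CC^r \to \fg$. Antisymmetry and invariance of the bracket give
\begin{equation} \label{eqpoisson}
\Pi(z)^T=-\Pi(z^{-1}), \qquad \Phi(z)\Pi(z)\Phi(z^{-1})^T=\Pi(z).
\end{equation}
Define $\Delta$ and $\Sigma$ as in the introduction. We make the following assumptions, except in Section \ref{secflow} where none is needed.
\begin{itemize}
\item (N1) $\Delta$ is irreducible, and $\Sigma$ is a curve which is not a translate of a subtorus.
\item (N2) $L_0$ is diagonal, and $\gamma(L_0) \neq 1$ for all $\gamma \neq 0$ in the root lattice.
\end{itemize}
By (N2) the powers of $L_0$ are Zariski dense in the diagonal torus, so $A_0$ is diagonal as well. Let
\begin{displaymath}
p_\gamma=(z_\gamma,w_\gamma)=(\gamma(L_0)^{-1},\gamma(A_0)^{-1}).
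\end{displaymath}
Note that $z_\gamma$ is not a root of unity for $\gamma \neq 0$.
\begin{itemize}
\item (N3) For each root $\alpha$, $w_\alpha$ is a simple eigenvalue of $\Phi(z_\alpha)$.
\item (N4) $p_\gamma \notin \Sigma$ for $\gamma=\pm(2e_a-e_b-e_c)$ with $a,b,c$ distinct.
\end{itemize}

Let the row vectors $X_\alpha,Y_\alpha$ be the $E_\alpha$ components of $X,Y$, and let $X_0$ be the $\ft$ component of $X$. Linearizing \eqref{eqlax} gives
\begin{equation} \label{eqlin}
(z/z_\alpha-1)Y_\alpha(z) = X_\alpha(z)(\Phi(z)/w_\alpha-1).
\end{equation}
Put
\begin{displaymath}
\eta_\alpha=X_\alpha(z_\alpha), \qquad \xi_\alpha=\Pi(z_\alpha)\eta_{-\alpha}^T, \qquad \kappa_\alpha=\eta_\alpha\xi_\alpha.
\end{displaymath}
By \eqref{eqlin} and \eqref{eqpoisson} we have $\eta_\alpha\Phi(z_\alpha)=w_\alpha\eta_\alpha$, $\Phi(z_\alpha)\xi_\alpha=w_\alpha\xi_\alpha$, and $\kappa_{-\alpha}=-\kappa_\alpha$.

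\begin{defin}
The Lax pair is \emph{active} if $\xi_\alpha \neq 0$ for all roots $\alpha$.
\end{defin}

Left and right eigenvectors for a simple eigenvalue pair nontrivially. Hence an active Lax pair has all $\kappa_\alpha \neq 0$.

\begin{thm} \label{thmlattice}
Suppose $F$ preserves a local Poisson bracket and has an active Lax pair satisfying \textup{(N1)--(N4)}.
\begin{enumerate}
\item The pair extends to a Lax pair $L(\eps),A(\eps) \in G(\cA[[\eps]])$ such that the ratio of any two different eigenvalues of $L(o;\eps)$ has nonzero derivative at $\eps=0$.
\item There is a constant $c$ such that, for every $n$, the map $F$ has at least $rn/2-c$ independent algebraic integrals in involution on the $rn$-dimensional space of $n$-periodic states.
\end{enumerate}
\end{thm}

We close this section with some consequences of (N1).

\begin{lem} \label{lemcurve}
\leavevmode
\begin{enumerate}
\item The stabilizer of $\Sigma$ in $(\CC^*)^2$ is finite. In particular $p_\gamma\Sigma \neq \Sigma$ for $\gamma \neq 0$.
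\item The product map $\Sigma^m \to (\CC^*)^2$ is dominant for $m \geq 2$.
\item The function $s=d\log w/d\log z$ on $\Sigma$ is not constant.
\item If $\Pi$ is not identically zero, then neither is $\det\Pi$. In this case $\Sigma^{-1}=\Sigma$ and the map $z:\Sigma \to \CC^*$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
An infinite stabilizer would contain a one dimensional subtorus, and $\Sigma$ would be a translate of it. If (2) failed then $k\Sigma$ would be the same curve for all $k \in \Sigma$, contradicting (1). If $s$ were constant, then it would be rational by comparison of residues, and some monomial would be constant on $\Sigma$.

For (4), work over $\CC(z)$. By \eqref{eqpoisson} the image $V$ of $\Pi$ satisfies $V \subseteq \Phi V$, and so $V=\Phi V$. As $\Delta$ is irreducible, $V$ is the whole space. Now \eqref{eqpoisson} shows that $\det\Phi(z)$ is a unit in $\CC[z^{\pm1}]$ and that $\Phi(z)$ is conjugate to the inverse transpose of $\Phi(z^{-1})$. Both claims follow.
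\end{proof}

\section{Polygons and their frames} \label{secex}
Let $F$ be a rule. Fix a very general spiral and translate the coordinates $u$ so that it becomes the state $o$. Then $F$ is a lattice map with $r=D$. Let $g_i(P) \in G$ take the vertices $0,\ldots,D+1$ of the spiral to $P_i,\ldots,P_{i+D+1}$. The matrices
\begin{displaymath}
L=g_0(P)^{-1}g_1(P), \qquad A=g_0(P)^{-1}g_0(F(P))
\end{displaymath}
depend only on $u$ and form a Lax pair. Its monodromy is conjugate to that of the polygon. We have $L_0=\operatorname{diag}(\mu_a)$ and $A_0=\operatorname{diag}(\nu_a)$, so $p_{e_a-e_b}=p_{ab}$.

\begin{prop} \label{proppoly}
For any rule, $\Phi(1)$ is the identity, all $\eta_\alpha$ are nonzero, and $X_0(1):\CC^D \to \ft$ is an isomorphism. If the rule is nonresonant then \textup{(N1)--(N4)} hold.
\end{prop}

\begin{proof}
All constant states near $o$ are spirals and hence fixed, so $\Phi(1)=1$. Therefore $\Delta$ vanishes to order at least $D \geq 2$ at $(1,1)$. If $\Delta$ is irreducible, then $\Sigma$ is singular there and cannot be a translate of a subtorus. Condition (N2) holds because the spiral is very general, and (N3), (N4) are part of Definition \ref{defnonres}.

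Given $E \in \fg$, move the vertices $P_i$ with $i \geq 0$ infinitesimally by $E$ and leave the others alone. The resulting $\delta u$ has finite support. Writing $L_{(j)}=g_j^{-1}g_{j+1}$, we get a telescoping sum
\begin{displaymath}
\sum_j \Ad(L_0^j)(\delta L_{(j)}L_0^{-1}) = \sum_j(\delta g_{j+1}g_{j+1}^{-1}-\delta g_jg_j^{-1}) = E.
\end{displaymath}
The left side has $E_\alpha$ component $\sum_i z_\alpha^{-i}\eta_\alpha\delta u_i$ and $\ft$ component $\sum_i X_0(1)\delta u_i$. Since $E$ is arbitrary, $\eta_\alpha \neq 0$ and $X_0(1)$ is onto.
\end{proof}

\begin{ex} \label{exdent}
Consider the rule
\begin{displaymath}
F(P)_i = \langle P_i,P_{i+1} \rangle \cap \langle P_{i+2},\ldots,P_{i+N} \rangle.
\end{displaymath}
Up to a shift of indices it is the inverse of a dented pentagram map \cite{KS2}, and for $D=2$ it is the inverse of the pentagram map. We check that it is nonresonant.

A lift of $P$ to $\CC^N$ is annihilated by a difference operator $\cD_++\cD_-$, where $\cD_+$ involves $1,\sigma$ and $\cD_-$ involves $\sigma^2,\ldots,\sigma^N$. The operator is unique up to left and right multiplication by scalar sequences, and $F$ is described by $\tilde{\cD}_+\cD_-=\tilde{\cD}_-\cD_+$, see \cite[Section 2]{IK}. At a spiral $\cD_\pm=Q_\pm(\sigma)$, where $Q_+(t)+Q_-(t)=\prod_a(t-\mu_a)$. Thus $\nu_a=Q_+(\mu_a)$, which is $\mu_a\sum_{c \neq a}\mu_c^{-1}$ up to a common factor.

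Perturb $\cD_\pm$ by $z^i\rho_\pm(\sigma)$. The linearized relation is
\begin{displaymath}
\tilde\rho_+(t)Q_-(t)-\tilde\rho_-(t)Q_+(t) = \rho_+(t)Q_-(zt)-\rho_-(t)Q_+(zt).
\end{displaymath}
Let $\lambda=Q_-/Q_+$ and suppose $\lambda(zt)=\lambda(t)$ with $t \neq 0$. Then the functional $\rho_+(t)Q_-(t)-\rho_-(t)Q_+(t)$ vanishes on left and right rescalings, and $F$ multiplies it by $w=Q_+(zt)/Q_+(t)$. For general $z$ there are $D$ such values of $t$. They give distinct $w$ since $Q_+$ is linear, so they account for all eigenvalues of $\Phi(z)$.

The function $\lambda$ has degree $N$ and a pole of order $N-1$, so its monodromy group is doubly transitive. Hence the curve $\lambda(t')=\lambda(t)$, $t' \neq t$ is irreducible, and so is $\Delta$. The point $p_{ab}$ corresponds to $t=\mu_a$, and it is simple provided $\mu_a\lambda'(\mu_a) \neq \mu_b\lambda'(\mu_b)$. Up to a common factor
\begin{displaymath}
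\mu_a\lambda'(\mu_a) = \prod_{c \neq a}(\mu_a-\mu_c) \Big/ \sum_{c \neq a}\mu_c^{-1},
\end{displaymath}
and these functions of $\mu$ have different poles. The last condition of Definition \ref{defnonres} is open, so we may test it at a general point of the hypersurface $\mu_a^2=\mu_b\mu_c$. There $\nu_a^2 \neq \nu_b\nu_c$, while $\Delta(1,w)=(w-1)^D$.

For $D=2$ the rule has cluster type, and Theorem \ref{thmcluster} gives rank $2n-2$ and $n+1$ integrals. This agrees with the count in \cite{OST} for odd $n$.
\end{ex}

\section{Deforming the Lax pair} \label{secflow}
A \emph{form} is a formal sum $\omega=\sum_{i,a}\omega_{i,a}\,du_i^a$ with $\omega_{i,a} \in \cA \otimes \fg$. Call it \emph{finite} if it has finitely many terms. Since $F$ is local, all forms can be pulled back by $F$ and by $\sigma$. Given $L$ and $A$, define operators
\begin{displaymath}
\sigma_L=\Ad(L)\,\sigma^*, \qquad F_A=\Ad(A)\,F^*
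\end{displaymath}
on forms, on $\cA \otimes \fg$, and on $\cA \otimes \fg \otimes \fg$. If at least one of $\omega,\omega'$ is finite, then
\begin{displaymath}
\pair{\omega}{\omega'} = \sum \{u_i^a,u_j^b\}\,\omega_{i,a} \otimes \omega'_{j,b} \in \cA \otimes \fg \otimes \fg
\end{displaymath}
is a finite sum. This pairing commutes with $\sigma_L$ and $F_A$ because the bracket is invariant. If $\omega'-\omega$ is finite, let
\begin{displaymath}
c(\omega,\omega') = \pair{\omega'-\omega}{\omega'}+\pair{\omega}{\omega'-\omega}.
\end{displaymath}
One should think of this as the difference $\pair{\omega'}{\omega'}-\pair{\omega}{\omega}$ of two divergent sums. Expanding both sides shows that
\begin{equation} \label{eqadd}
c(\omega,\omega')+c(\omega',\omega'')=c(\omega,\omega'').
\end{equation}

For any $L,A$, whether or not they satisfy \eqref{eqlax}, define
\begin{displaymath}
\theta_L=dL\,L^{-1}, \quad \theta_A=dA\,A^{-1}, \quad \Theta=\sum_{j<0}\sigma_L^j\theta_L, \quad \Psi=\sum_{j \in \ZZ}\sigma_L^j\theta_L.
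\end{displaymath}
The sums make sense because each $du_i$ occurs in finitely many terms. Finally let
\begin{displaymath}
f_L=c(\Theta,\Theta+\theta_L), \qquad f_A=c(\Theta,\Theta+\theta_A).
\end{displaymath}

\begin{lem} \label{lemcocycle}
If $L,A$ is a Lax pair then $\sigma_L\Psi=F_A\Psi=\Psi$ and
\begin{equation} \label{eqcocycle}
f_L+\sigma_Lf_A=f_A+F_Af_L.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqlax} the operators $\sigma_L$ and $F_A$ commute. Differentiating \eqref{eqlax} gives $(F_A-1)\theta_L=(\sigma_L-1)\theta_A$. Summing over shifts, we find that $\Psi$ is invariant and that
\begin{displaymath}
\sigma_L\Theta=\Theta+\theta_L, \qquad F_A\Theta=\Theta+\theta_A.
\end{displaymath}
By \eqref{eqadd}, both sides of \eqref{eqcocycle} equal $c(\Theta,\sigma_LF_A\Theta)$.
\end{proof}

Write $\Psi=\sum_i\Psi_i\,du_i$, so that $\Psi_i=\sigma_L^i\Psi_0$ is a row of $r$ elements of $\cA \otimes \fg$. This is a discrete version of the characteristic element used in \cite{Ma}. When $L_0$ is diagonal, $\Psi_0(o)$ has $E_\alpha$ component $\eta_\alpha$ and $\ft$ component $X_0(1)$.

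Let $[f]$ denote the image of $f$ under the Lie bracket $\fg \otimes \fg \to \fg$.

\begin{prop} \label{propflow}
The system
\begin{equation} \label{eqflow}
\frac{\partial L}{\partial\eps}=[f_L]\,L, \qquad \frac{\partial A}{\partial\eps}=[f_A]\,A
\end{equation}
has a unique solution in $G(\cA[[\eps]])$ with given initial value. If the initial value is a Lax pair, then so is the solution.
\end{prop}

\begin{proof}
Here $f_L$ and $f_A$ are computed from $L(\eps),A(\eps)$. The equations determine the solution modulo $\eps^{m+1}$ from the solution modulo $\eps^m$, which proves the first claim. Let $U$ and $U'$ be the two sides of \eqref{eqlax}. Then
\begin{displaymath}
\frac{\partial U}{\partial\eps}=[f_L+\sigma_Lf_A]\,U, \qquad \frac{\partial U'}{\partial\eps}=[f_A+F_Af_L]\,U'.
\end{displaymath}
Suppose $U=U'$ modulo $\eps^m$. Lemma \ref{lemcocycle}, applied over $\CC[\eps]/\eps^m$, shows that the two derivatives agree modulo $\eps^m$. So $U=U'$ modulo $\eps^{m+1}$.
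\end{proof}

Under (N2) we conjugate the solution by an element of $G(\CC[[\eps]])$ so that $L_0(\eps)$, and hence $A_0(\eps)$, is diagonal. The quantities $X$, $Y$, $p_\gamma$, $\eta_\alpha$ then become power series in $\eps$, and \eqref{eqlin} still holds. In particular, if $\eta_\alpha \neq 0$ then $p_\alpha(\eps)$ is a formal arc on $\Sigma$. The curve $\Sigma$ itself depends only on $F$ and does not move.

\section{Waves} \label{secwaves}
Fix $m \geq 1$. Let $K_m$ be the function field of $\Sigma^m$, and write $k_j=(z_j,w_j)$ for the point of the $j$th factor. Let
\begin{displaymath}
W=K_m[t_1,\ldots,t_m]/(t_1^2,\ldots,t_m^2),
\end{displaymath}
with $K_m$-linear automorphisms $\sigma:t_j \mapsto z_jt_j$ and $\tau:t_j \mapsto w_jt_j$. For $S \subseteq \{1,\ldots,m\}$ let $t_S,z_S,w_S,k_S$ denote products over $S$. For any other $x$ with entries in $W$, let $x_S$ be the coefficient of $t_S$.

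\begin{defin}
A \emph{wave state} is a state $u_i=\sigma^iy$, where $y \in W^r$ and $y_\emptyset=0$. It is a \emph{wave solution} if $Fu=\tau u$.
\end{defin}

Choose $y_1,\ldots,y_m \in K_m^r$ with $\Phi(z_j)y_j=w_jy_j$. These extend uniquely to a wave solution. Indeed, for $|S| \geq 2$ the equation $Fu=\tau u$ expresses $(w_S-\Phi(z_S))y_S$ through the coefficients of proper subsets of $S$, and $\Delta(k_S) \neq 0$ by Lemma \ref{lemcurve}(2).

Let $\tilde\Sigma$ be the normalization of $\Sigma$. We fix an eigenvector $v(k)$ of $\Phi(z)$ with eigenvalue $w$ which is regular on $\tilde\Sigma$ and nonzero at every $p_\alpha$. By (N3), a general combination of the columns of the adjugate of $w-\Phi(z)$ will do. For general $z$, the vectors $v(k)$ with $k$ over $z$ form a basis of $\CC^r$.

In the next lemma the Lax pair may depend on $\eps$.

\begin{lem} \label{lemgauge}
Let $u$ be a wave state.
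\begin{enumerate}
\item There are unique $b$ and $d$, with $\log b$ off-diagonal, $d$ diagonal, and both zero modulo the $t_j$, such that $b\,L(u)\,\sigma(b)^{-1}=e^dL_0$. Computing them requires division only by the $z_S/z_\alpha-1$ with $\alpha$ a root.
\item Let $\chi=\sum_{S \neq \emptyset}t_Sd_S/(z_S-1)$ and $g=e^\chi b$. Then $g\,L(u)\,\sigma(g)^{-1}=L_0$. For $\gamma$ a root or zero, the $\gamma$ component of $(\log g)_j$ is $X_\gamma(z_j)y_j/(z_j/z_\gamma-1)$.
\item Suppose $u$ is a wave solution. For $x$ in $\cA \otimes \fg$ or $\cA \otimes \fg \otimes \fg$, let $\tilde{x}=\Ad(g)x(u)$. The map $x \mapsto \tilde{x}$ takes $\sigma_L$ to $\Ad(L_0)\sigma$ and $F_A$ to $\Ad(A_0)\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $t_S$ in $\log(bL\sigma(b)^{-1}L_0^{-1})$ is $(1-z_S\Ad L_0)(\log b)_S$ plus terms that involve $b$ only through proper subsets of $S$. Induction on $S$ gives (1). Part (2) follows from $\chi+d-\sigma\chi=0$. For (3), write $gA\tau(g)^{-1}=e^aA_0$ with $a_\emptyset=0$. Equation \eqref{eqlax} becomes $\Ad(L_0)\sigma(a)=a$, which forces $a=0$.
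\end{proof}

\section{Nontriviality of the deformation} \label{secmove}
In this section $L,A$ denotes the undeformed Lax pair.

\subsection{The first derivative}
Let $f^0$ be the weight zero part of $f_L(o) \in \fg \otimes \fg$. By definition
\begin{displaymath}
f_L=\pair{\theta_L}{\theta_L}+\sum_{j<0}\left(\pair{\sigma_L^j\theta_L}{\theta_L}+\pair{\theta_L}{\sigma_L^j\theta_L}\right).
\end{displaymath}
Applying $\sigma_L$ to a term does not change the weight zero part of its value at $o$. So $f^0$ is also the weight zero part of $\pair{\Psi}{\theta_L}(o)$. Substituting the definitions of $X$ and $\Pi$ yields
\begin{equation} \label{eqf0}
f^0=\sum_\alpha\kappa_\alpha E_\alpha \otimes E_{-\alpha}+\Omega, \qquad \Omega=X_0(1)\Pi(1)X_0(1)^T \in \textstyle\bigwedge^2\ft.
\end{equation}

\begin{prop} \label{propthree}
Suppose all $\eta_\alpha$ are nonzero. Then there is $h \in \ft$ with $\kappa_\alpha=\alpha(h)$ for all roots $\alpha$. If $N \geq 3$ then $\Omega=0$.
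\end{prop}

\begin{proof}
There is nothing to prove if $N=2$ or $\Pi=0$, so assume otherwise. Then $\Sigma^{-1}=\Sigma$. Let $\alpha=e_1-e_2$, $\beta=e_1-e_3$, and $\gamma=\alpha+\beta$. We claim that
\begin{equation} \label{eqkill}
E_\alpha E_\beta f^0=0
\end{equation}
for the action of $\fg$ on $\fg \otimes \fg$.

Take the wave solution with $m=2$ and
\begin{displaymath}
y_1=\frac{z_1/z_\alpha-1}{\eta_\alpha v(p_\alpha)}\,v(k_1), \qquad y_2=\frac{z_2/z_\beta-1}{\eta_\beta v(p_\beta)}\,v(k_2),
\end{displaymath}
and examine it near the smooth point $(p_\alpha,p_\beta)$ of $\Sigma^2$. By (N4), $y_{12}$ is regular and vanishes at this point, so $u=o$ there. By Lemma \ref{lemgauge}(2), $(\log g)_1$ and $(\log g)_2$ are regular with values $E_\alpha$ and $E_\beta$. The operator $1-z_1z_2\Ad L_0$ is invertible at the point, since $\gamma$ is not a weight of $\fg$. Hence $(\log g)_{12}$ is regular as well. Its value is zero, because $u=o$ implies $\Ad(L_0)\sigma(\log g)=\log g$. Thus $g=\exp(t_1E_\alpha+t_2E_\beta)$ at the point.

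Let $\varphi_L$ and $\varphi_A$ be the weight $\gamma$ parts of $(\tilde f_L)_{12}$ and $(\tilde f_A)_{12}$. They are regular at $(p_\alpha,p_\beta)$, where $\varphi_L$ takes the value $E_\alpha E_\beta f^0$. By \eqref{eqcocycle} and Lemma \ref{lemgauge}(3),
\begin{displaymath}
(w_1w_2/w_\gamma-1)\varphi_L=(z_1z_2/z_\gamma-1)\varphi_A.
\end{displaymath}
Restrict to the smooth curve germ $z_1z_2=z_\gamma$. If $w_1w_2=w_\gamma$ held identically on it, we would have $p_\gamma\Sigma^{-1}=\Sigma$, contrary to Lemma \ref{lemcurve}(1). So $\varphi_L$ vanishes on the germ, and \eqref{eqkill} follows.

By \eqref{eqf0}, the coefficient of $E_{12} \otimes E_{13}$ in \eqref{eqkill} is
\begin{displaymath}
\kappa_{13}-\kappa_{12}+\kappa_{32}+\Omega(\alpha,\beta)=0,
\end{displaymath}
where $\kappa_{ab}=\kappa_{e_a-e_b}$. The same argument applies to $-\alpha,-\beta$. The automorphism $E_{ab} \mapsto -E_{ba}$ changes the sign of the first term of \eqref{eqf0} and fixes the second, so this time we get
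\begin{displaymath}
-(\kappa_{13}-\kappa_{12}+\kappa_{32})+\Omega(\alpha,\beta)=0.
\end{displaymath}
Hence $\kappa_{12}+\kappa_{23}=\kappa_{13}$ and $\Omega(\alpha,\beta)=0$. The indices $1,2,3$ can be replaced by any three distinct ones, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlattice}(1)]
Use the solution of \eqref{eqflow}. At $\eps=0$ the diagonal part of $[f_L](o)$ is
\begin{displaymath}
[f^0]=\sum_\beta\beta(h)\beta^\vee=2Nh.
\end{displaymath}
Therefore $\log\alpha(L_0(\eps))$ has derivative $2N\kappa_\alpha$ at $\eps=0$. This is nonzero because the pair is active.
\end{proof}

\subsection{The Casimir case}
\begin{prop} \label{propcasimir}
Suppose that $\Pi(1)=0$, and that $\eta_\alpha \neq 0$ and $\xi_\alpha=0$ for all roots $\alpha$. Then for every $n$, every conjugation invariant function of $M_n$ is a Casimir.
\end{prop}

\begin{proof}
Let $Z_i=\sum_j\{u_i,u_j\}\Psi_j^T$, a column of $r$ elements of $\cA \otimes \fg$. The hypotheses say that $Z_0(o)=0$. We show that $Z_0=0$.

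Invariance of $\Psi$ and of the bracket gives $Z_i=\sigma_L^iZ_0$ and $F_AZ_0=\sum_i(\partial F_0/\partial u_i)Z_i$. Take the wave solution with $y_j=v(k_j)$ and let $\zeta$ be the $E_\alpha$ component of $\tilde Z_0$. By Lemma \ref{lemgauge}(3), $(w_S/w_\alpha-\Phi(z_S/z_\alpha))\zeta_S$ depends linearly on the $\zeta_{S'}$ with $S' \subsetneq S$. For $S \neq \emptyset$ this matrix is invertible by Lemma \ref{lemcurve}(1) and (2). Since $\zeta_\emptyset=0$, we conclude that $\zeta=0$, whatever the number of waves.

Suppose $Z_0 \neq 0$, and let $m \geq 1$ be its order of vanishing at $o$. Let $Z^{(l)}$ be the $l$th derivative of $Z_0$ at $o$, evaluated on the waves $z_j^iv_j$ for $1 \leq j \leq l$. It is multilinear in the $v_j$ and a Laurent polynomial in the $z_j$. Recall that the eigenvectors $v(k)$ span $\CC^r$. So $\zeta=0$ for $m$ waves says that $Z^{(m)}$ is diagonal. Then $\zeta=0$ for $m+1$ waves says that
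\begin{displaymath}
Z^{(m+1)}_\alpha=\sum_{j=1}^{m+1}\frac{X_\alpha(z_j)v_j}{z_j/z_\alpha-1}\;\alpha\big(Z^{(m)}(\textrm{all waves but the $j$th})\big).
\end{displaymath}
The left side has no pole at $z_1=z_\alpha$, and $\eta_\alpha \neq 0$. Hence $\alpha(Z^{(m)})=0$ for every root, which is a contradiction.

Now let $\varphi$ be conjugation invariant. Its differential at $M_n$ is $\ell(dM_nM_n^{-1})$ for a functional $\ell$ on $\fg$ fixed by $\Ad M_n$, and $dM_nM_n^{-1}$ is the restriction of $\sum_{j=0}^{n-1}\sigma_L^j\theta_L$ to periodic states. Collecting the terms $du_{i+mn}$ for $m \in \ZZ$ and using the invariance of $\ell$, we see that the derivative of $\varphi(M_n)$ in the periodic variable $u_i$ is $\ell(\Psi_i)$ for every $i \in \ZZ$. So $\{u_i,\varphi(M_n)\}=\ell(Z_i)=0$.
\end{proof}

\section{Integrals in involution} \label{secinv}
In this section and the next we assume the hypotheses of Theorem \ref{thmlattice}, and $L,A$ denotes the deformed pair. In particular $\Pi \neq 0$, so Lemma \ref{lemcurve}(4) applies.

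By (N2), the map from the diagonal torus to the space of conjugacy classes is \'etale at $L_0(0)^n$. So there is a unique $\ft$-valued germ $\Lambda_n(u;\eps)$ on $n$-periodic states, vanishing at $o$, such that $M_n$ is conjugate to $e^{\Lambda_n}L_0^n$. The coefficient of each power of $\eps$ in $\Lambda_n$ is an integral of $F$. The coefficients of positive powers are algebraic functions of $u$.

\begin{defin}
A \emph{functional} is a sequence $I=(I_n)$ of analytic germs at $o$ on the spaces of $n$-periodic states, with the following property. For each $m \geq 0$ there is a rational function $I^{(m)}$ on the torus $z_1 \cdots z_m=1$, valued in $m$-linear forms on $\CC^r$ and regular at all torsion points, such that for all $n$ and all $n$th roots of unity $z_j$
\begin{displaymath}
d^mI_n(o)(z_1^iv_1,\ldots,z_m^iv_m)=
\begin{cases}
n\,I^{(m)}(z_1,\ldots,z_m)(v_1,\ldots,v_m), & z_1 \cdots z_m=1 \\
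0, & \textrm{otherwise.}
\end{cases}
\end{displaymath}
It is \emph{conserved} if each $I_n$ is $F$-invariant.
\end{defin}

\begin{lem} \label{lemfunc}
Every component of every $\eps$-coefficient of $\Lambda=(\Lambda_n)$ is a functional. The Poisson bracket of two functionals is a functional.
\end{lem}

\begin{proof}
Apply Lemma \ref{lemgauge}(1) to $y=\sum t_jv_j$. No $z_\alpha$ is a root of unity, so the $z_j$ can be specialized to $n$th roots of unity. Then $\sigma^n(b)=b$, and hence $\Lambda_n(u)=\sum_{i=0}^{n-1}\sigma^id$. This gives the first claim, with $\Lambda^{(m)}=d_{\{1,\ldots,m\}}$.

On the same state, Fourier inversion gives
\begin{displaymath}
\frac{\partial I_n}{\partial u_i}=\sum_St_Sz_S^i\,I^{(|S|+1)}\big(z_S^{-1},(z_j)_{j \in S}\big)\big(\,\cdot\,,(v_j)_{j \in S}\big).
\end{displaymath}
Substitute this into
\begin{displaymath}
\{I_n,J_n\}=\sum_{i=0}^{n-1}\sum_{l \in \ZZ}\frac{\partial I_n}{\partial u_i}\{u_i,u_{i+l}\}\Big(\frac{\partial J_n}{\partial u_{i+l}}\Big)^T.
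\end{displaymath}
In the $i$th summand, the coefficient of $t_1 \cdots t_m$ is $(z_1 \cdots z_m)^i$ times a rational function which is independent of $i$ and $n$ and regular at torsion points. The second claim follows.
\end{proof}

The next lemma is the resonance argument of \cite{ZS1,ZS2} in our setting.

\begin{lem} \label{lemZS}
A conserved functional with $I^{(0)}=I^{(1)}=I^{(2)}=0$ is zero.
\end{lem}

\begin{proof}
Otherwise let $m \geq 3$ be least with $I^{(m)} \neq 0$. Then $I^{(m)}$ is invariant under $\Phi(z_1) \otimes \cdots \otimes \Phi(z_m)$ at torsion points, and hence identically. So there are local branches $w_j(z_j)$ of $\Sigma$ with $w_1 \cdots w_m=1$ on an open subset of $z_1 \cdots z_m=1$. Differentiating gives $s(k_1)=s(k_2)$. As $m \geq 3$, the variables $z_1$ and $z_2$ are independent. So $s$ is constant, contrary to Lemma \ref{lemcurve}(3).
\end{proof}

\begin{prop} \label{propcommute}
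Two conserved functionals $I,J$ Poisson commute in each of the following cases:
\begin{enumerate}
\item $I^{(1)}=J^{(1)}=0$;
\item $\sum_j\{u_0,u_j\}$ vanishes at all constant states near $o$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H=\{I,J\}$, a conserved functional, and fix $n$. In both cases the Hamiltonian vector fields of $I_n$ and $J_n$ vanish at $o$, and $H_n$ vanishes to second order there. This is clear in case (1). In case (2), the gradient of a shift invariant function at a constant state is constant in $i$. So both vector fields, and hence $H_n$, vanish on constant states. The shift invariant covector $dH_n(o)$ is then zero as well.

The linear parts of the two vector fields commute with $\sigma$ and with the linearization of $F$. They therefore commute with each other on the waves $z^iv$ whenever $\Phi(z)$ has distinct eigenvalues. Up to sign their commutator is the linear part of the vector field of $H_n$, which is the Poisson tensor at $o$ applied to the Hessian of $H_n$. If also $\det\Pi(z) \neq 0$, we get $H^{(2)}(z,z^{-1})=0$. This holds for all but finitely many roots of unity, so $H^{(2)}=0$. Now apply Lemma \ref{lemZS}.
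\end{proof}

\section{Counting the integrals} \label{seccount}
Fix a root $\alpha$. We will show that the Hessians of the coefficients of $\alpha(\Lambda)$ span nearly all invariant quadratic forms. The difficulty is that $\eps$ is only a formal variable. We get around it by showing that, up to an error of finite rank, the Hessian is a rational function of the point $p_\alpha(\eps) \in \Sigma$. Its poles can then be used.

By Theorem \ref{thmlattice}(1) and (N3), the arc $p=p_\alpha(\eps)$ makes $\eps$ a formal coordinate on $\Sigma$ at $p_\alpha$. From here on, $p_\beta$ without an argument means $p_\beta(0)$.

\subsection{Two formulas for the Hessian}
For $k=(z,w) \in \Sigma$ define
\begin{displaymath}
q(k;\eps)=\alpha\big(\Lambda^{(2)}(z,z^{-1})(v(k),v(k^{-1}))\big) \in \CC(\Sigma)[[\eps]].
\end{displaymath}
Let $x_\beta(k;\eps)=X_\beta(z;\eps)v(k)$.

\begin{lem} \label{lemhess}
Modulo power series in $\eps$ with coefficients regular on $\tilde\Sigma$,
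\begin{displaymath}
q(k;\eps) \equiv \sum_\beta\alpha(\beta^\vee)\frac{x_\beta(k;\eps)\,x_{-\beta}(k^{-1};\eps)}{z/z_\beta(\eps)-1}.
\end{displaymath}
The coefficients of the term indexed by the root $\beta$ are regular away from $k=p_\beta$.
\end{lem}

\begin{proof}
Write $L=e^\ell L_0$ and $b=e^a$, and let $a'=\Ad(L_0)\sigma(a)$, so that $e^d=e^ae^\ell e^{-a'}$. To first order $a'=a+\ell'$, where $\ell'$ is the off-diagonal part of $\ell$. By the Baker--Campbell--Hausdorff formula, $d_{12}$ is then the diagonal part of $(\ell+\frac12[a,\ell'])_{12}$. The term $\ell_{12}$ is regular. With $\vartheta=z/z_\beta(\eps)$, the commutator contributes
\begin{displaymath}
\frac12\sum_\beta\beta^\vee x_\beta(k)x_{-\beta}(k^{-1})\Big(\frac{1}{\vartheta-1}-\frac{1}{\vartheta^{-1}-1}\Big),
\end{displaymath}
and the expression in parentheses is $1+2/(\vartheta-1)$. For the last claim, \eqref{eqlin} gives
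\begin{displaymath}
\frac{x_\beta(k;\eps)}{z/z_\beta(\eps)-1}=\frac{Y_\beta(z;\eps)v(k)}{w/w_\beta(\eps)-1},
\end{displaymath}
and one of the two denominators is invertible unless $k=p_\beta$.
\end{proof}

\begin{lem} \label{lemrational}
There are a rational function $R(p,k)$ on $\Sigma \times \Sigma$, with no pole along $p=p_\alpha$, and finitely many $a_j \in \CC[[\eps]]$ and $c_j \in \CC(\Sigma)$ such that
\begin{equation} \label{eqrational}
q(k;\eps)=R(p_\alpha(\eps),k)+\sum_ja_j(\eps)c_j(k).
\end{equation}
\end{lem}

\begin{proof}
Take the wave solution with $m=2$ and $y_j=v(k_j)$, and let the row vector $\psi$ be the $E_\alpha$ component of $\tilde\Psi_0$. Thus $\psi_\emptyset=\eta_\alpha(\eps)$. The function $\delta=z_1z_2-1$ is a local equation for the curve $k_1k_2=1$ in $\Sigma^2$ at its generic point. Writing $k=k_1$, we embed $K_2$ in $\CC(\Sigma)((\delta))$. We compute the coefficient of $\delta^{-1}$ in $\psi_{12}$ in two ways.

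First use the construction of $g$, which makes sense for any wave state. If $y_{12}$ is replaced by zero, the only ingredient of $\Ad(e^\chi b)\Psi_0$ with a pole at $\delta=0$ is $\chi_{12}=d_{12}/\delta$. It contributes $q(k;\eps)\eta_\alpha(\eps)$. Restoring $y_{12}$ adds to $\psi_{12}$ the response of $\psi$ to the single wave $(z_1z_2)^iy_{12}$. This is linear in $y_{12}$, with coefficients that depend only on $\delta$ and $\eps$ and lie in $\delta^{-1}\CC[[\delta,\eps]]$. Since $y_{12}$ is independent of $\eps$ and has a pole of finite order, its contribution is a finite sum of products of a series in $\eps$ and a function of $k$.

Second, the equation $F_A\Psi=\Psi$ says that $\Psi_0=\sum_i(F_A\sigma_L^i\Psi_0)\,\partial F_i/\partial u_0$. By Lemma \ref{lemgauge}(3),
\begin{equation} \label{eqadjoint}
\psi=\sum_i\bar w^{-1}\bar z^{-i}(\tau\sigma^i\psi)\frac{\partial F_i}{\partial u_0}(u), \qquad (\bar z,\bar w)=p=p_\alpha(\eps).
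\end{equation}
This determines each $\psi_S$ from $\psi_\emptyset$ by a linear recursion, in which one divides by $\Delta(p/k_S)$. The recursion involves only $F$, so we can also run it for a variable point $p \in \Sigma$. We start it from a rational left eigenvector $\eta(p)$ with some entry equal to $1$, choosing an entry at which $\eta_\alpha(0)$ is nonzero. By (N3), $\eta(p)$ is regular at $p_\alpha$ and $\eta_\alpha(\eps)=e(\eps)\eta(p_\alpha(\eps))$ for a unit $e$.

Let $\cO$ be the local ring of $\Sigma^3$ along the curve $p=p_\alpha$, $k_1k_2=1$. Its completion is $\CC(\Sigma)[[\delta,\eps]]$. The functions $\Delta(p/k_j)$ are units in $\cO$ by Lemma \ref{lemcurve}(1) and (4). The function $\Delta(p/(k_1k_2))$ vanishes on $\delta=0$. Its derivative in $\delta$ at $\delta=0$, $p=p_\alpha$ is
\begin{displaymath}
w_\alpha\frac{\partial\Delta}{\partial w}(p_\alpha)\,(s(p_\alpha)-s(k)),
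\end{displaymath}
which is nonzero by (N3) and Lemma \ref{lemcurve}(3). So this function is $\delta$ times a unit. It follows that the entries of $\psi_{12}/e$ lie in $\cO[\delta^{-1}]$. Their coefficients of $\delta^{-1}$ are thus rational in $(p,k)$, with no pole along $p=p_\alpha$.

Comparing the two computations in the chosen entry proves \eqref{eqrational}.
\end{proof}

\subsection{Poles at roots of unity}
We use the theorem of Ihara, Serre, and Tate \cite{L}: an irreducible curve in $(\CC^*)^2$ with infinitely many torsion points satisfies $x^ay^b=1$ for some integers $(a,b) \neq (0,0)$. Call a point of $\tilde\Sigma$ \emph{periodic} if its $z$ coordinate is a root of unity.

\begin{lem} \label{lempoles}
The function $R$ on $\tilde\Sigma \times \tilde\Sigma$ has a pole along $k=p$. Let $C$ be a component of its polar divisor on which neither $p$ nor $k$ is constant. If $C$ contains infinitely many pairs of periodic points, then $C$ is one of the curves $k=p^{\pm1}$.
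\end{lem}

\begin{proof}
Let $k_0 \in \tilde\Sigma$ have local coordinate $x$, so the completed local ring at $(p_\alpha,k_0)$ is $\CC[[\eps,x]]$. By Lemmas \ref{lemhess} and \ref{lemrational}, $R$ lies in $\CC[[\eps,x]][x^{-1}]$ unless $k_0=p_\beta$ for a root $\beta$. In that case $(z-z_\beta(\eps))R$ lies in this ring. So apart from $k=k_0$, the only possible polar branch through $(p_\alpha,k_0)$ is the arc $(p_\alpha(\eps),p_\beta(\eps))$. For $\beta=\alpha$ the pole does occur, since the numerator in Lemma \ref{lemhess} has the nonzero value $2(\eta_\alpha v(p_\alpha))(\eta_{-\alpha}v(p_{-\alpha}))$. This proves the first claim.

If $C$ has infinitely many periodic pairs, then $z(p)^az(k)^b=1$ on $C$, and our assumption forces $a,b \neq 0$. Since $z$ is a finite map, the projection of $C$ to the first factor is finite and hence onto. So $C$ passes through some $(p_\alpha,k_0)$, and it contains one of the arcs above. Setting $\eps=0$ gives $z_{a\alpha+b\beta}=1$. By (N2) we have $\beta=\pm\alpha$, and therefore $k=p^{\pm1}$ on $C$.
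\end{proof}

Let $B \subseteq \CC^*$ be a finite set, closed under inversion. Assume that it contains $\pm1$, the zeros of $\det\Pi$, the points where $\Phi$ has a repeated eigenvalue, and the $z$ coordinates of the zeros of $v$. Let $\Sigma_n$ be the set of $k=(z,w) \in \Sigma$ with $z^n=1$ and $z \notin B$. The waves $z^iv(k)$ for $k \in \Sigma_n$ form a basis of a subspace $U_n$ of the $n$-periodic states. Denote the corresponding coordinates on $U_n$ by $\hat u_k$.

\begin{prop} \label{propactions}
The set $B$ can be chosen so that the following holds for every $n$. For each pair $\{k,k^{-1}\} \subseteq \Sigma_n$ there is a linear combination $I_k$ of the coefficients of $\eps,\eps^2,\ldots$ in $\alpha(\Lambda_n)$ such that $dI_k(o)=0$ and the quadratic part of $I_k$ on $U_n$ is $\hat u_k\hat u_{k^{-1}}$.
\end{prop}

\begin{proof}
Let $V \subseteq \CC[[\eps]]$ be spanned by $1$, the $a_j$ of \eqref{eqrational}, and the $r$ entries of $\alpha(\Lambda^{(1)})$. The rational functions on $\Sigma$ whose expansions at $p_\alpha$ lie in $V$ form a finite dimensional space $V'$. Enlarge $B$ to contain the $z$ coordinates, and their inverses, of
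\begin{itemize}
\item the poles of elements of $V'$,
\item the points $p_\beta$, the poles of the $c_j$, and the $k$ such that $R$ is not regular at $(p_\alpha,k)$,
\item the constant values of $p$ or $k$ on components of the polar divisor of $R$,
\item the periodic pairs on the remaining polar components other than $k=p^{\pm1}$,
\item the points where $k=p$ meets another component of the divisor of $R$.
\end{itemize}
By Lemma \ref{lempoles}, $B$ is still finite. It does not depend on $n$.

Let $k_1,\ldots,k_l$ represent the pairs in $\Sigma_n$. We claim that the series $q(k_i;\eps)$ are linearly independent modulo $V$. If $\sum m_iq(k_i;\eps) \in V$, then $\sum m_iR(p,k_i) \in V'$ by \eqref{eqrational}. By the choice of $B$, the function $R(p,k_i)$ has a pole at $p=k_i$, while the other $R(p,k_j)$ and all elements of $V'$ are regular there. So $m_i=0$.

Hence some finite linear combination $\ell$ of coefficient functionals on $\CC[[\eps]]$ vanishes on $V$ and takes any prescribed values on the $q(k_i;\eps)$. The integral $\ell(\alpha(\Lambda_n))$ does not involve the coefficient of $\eps^0$, and it has no linear term. Its quadratic part is therefore invariant under $\sigma$ and under the linearization of $F$. On $U_n$ it must then equal $n\sum_i\ell(q(k_i;\cdot))\,\hat u_{k_i}\hat u_{k_i^{-1}}$.
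\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thmlattice}(2)]
The integrals $I_k$ commute by Proposition \ref{propcommute}(1). They are independent because their leading terms on $U_n$ are. There are $|\Sigma_n|/2 \geq r(n-|B|)/2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Use the Lax pair of Section \ref{secex}. By Propositions \ref{proppoly} and \ref{propthree} we have $\Omega=0$ with $X_0(1)$ invertible, so $\Pi(1)=0$. This holds at every very general spiral. By continuity it holds at all constant states near $o$.

The condition $\xi_\alpha \neq 0$ is Zariski open in $\mu$. Permuting the $\mu_a$ gives an equivalent spiral and permutes the roots transitively. So at a general spiral the $\xi_\alpha$ are either all zero or all nonzero. Proposition \ref{propcasimir} rules out the first possibility. Hence the pair is active, and part (1) follows from Theorem \ref{thmlattice}(1).

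Let $n_0$ be the product of the orders of the roots of unity in $B$, and let $\gcd(n,n_0)=1$. Then $U_n$ is spanned by all waves with $z \neq 1$. Let $J_1,\ldots,J_D$ be the components of $\Lambda_n(u;0)$. Their differentials at $o$ vanish on $U_n$, and on constant states they are given by the isomorphism $nX_0(1)$. So $\{J_1=\cdots=J_D=0\}$ is smooth with tangent space $U_n$. On this submanifold the $I_k$ have the independent leading terms $\hat u_k\hat u_{k^{-1}}$. We obtain
\begin{displaymath}
D+\frac{D(n-1)}{2}=\frac{D(n+1)}{2}
\end{displaymath}
independent integrals in the span of the coefficients of $\Lambda_n$. By Proposition \ref{propcommute}(2), all of these coefficients commute.

Now let $\varphi$ range over the conjugation invariant regular functions on $G$. The $\eps$-coefficients of $\varphi(M_n(u;\eps))$ are rational integrals. Near $o$, these coefficients and those of $\Lambda_n$ are analytic functions of each other, by the \'etale property used to define $\Lambda_n$. So the rational integrals commute, and $D(n+1)/2$ of them are independent.

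The bracket has rank at least $D(n-1)$ at $o$, because $\Pi(z)$ is invertible for $z^n=1$, $z \neq 1$. A bracket of rank $2\varrho$ in dimension $Dn$ admits at most $Dn-\varrho$ independent commuting functions. So the generic rank is exactly $D(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcluster}]
The previous proof used the hypothesis on the monodromy only to show that the Lax pair is active. Work in the coordinates $x$. There $\Pi(z)$ is the matrix $\sum_jB_jz^j$ multiplied on both sides by an invertible constant diagonal matrix. By Lemma \ref{lemcurve}(4), $\det\sum_jB_jz^j$ is a nonzero Laurent polynomial. It does not depend on the spiral, so for a general spiral it is nonzero at every $\mu_b/\mu_a$. Since all $\eta_\alpha$ are nonzero, the pair is active.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmenelaus}]
Let $\operatorname{diag}(h_a)$ and $\operatorname{diag}(h_a')$ be the logarithmic derivatives of $L_0(\eps)$ and $A_0(\eps)$ at $\eps=0$. The $h_a$ are distinct by Theorem \ref{thmlattice}(1). Since $p_{ab}(\eps)$ stays on $\Sigma$,
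\begin{displaymath}
s_{ab}=\frac{h_a'-h_b'}{h_a-h_b}.
\end{displaymath}
Thus the $s_{ab}$ are divided differences, and $s_{ab}-s_{ac}=(h_b-h_c)s_{abc}$ with $s_{abc}$ symmetric in its indices. Both sides of the asserted identity are then equal to $(h_a-h_c)(h_b-h_c)(h_d-h_c)\,s_{abc}s_{acd}s_{bcd}$.
\end{proof}

\end{document}
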